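\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ud}{\overline{\delta}}

\begin{document}
\title{Partially multiplicative sequences with bounded partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the sets of primes $P$ for which some $f:\NN\to S^1$ has bounded partial sums and satisfies $f(pn)=f(p)f(n)$ for all $p\in P$ and $n\in\NN$. They are the set of odd primes and the sets with $\prod_{p\notin P}(1-1/p)<1/2$. This closes the gap between Vandehey's construction for finite $P$ and Tao's theorem for the set of all primes. We also prove a density version of Chudakov's conjecture, and extend Tao's theorem to linear combinations of completely multiplicative functions.
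\end{abstract}
\maketitle

\section{Introduction.}
How much multiplicativity can a sequence on the unit circle $S^1$ have if its partial sums are bounded? More precisely, for which sets of primes $P$ is there an $f:\NN\to S^1$ such that
\begin{equation}\label{problem}
\sup_x\bigg|\sum_{n\leq x}f(n)\bigg|<\infty\qquad\text{and}\qquad f(pn)=f(p)f(n)\quad(p\in P,\ n\in\NN)?
\end{equation}

When $P$ contains every prime, this is the completely multiplicative case of the Erd\H{o}s discrepancy problem, and Tao \cite{tao} proved that no such $f$ exists. Vandehey \cite{vandehey} had earlier introduced the relaxation \eqref{problem} and shown that it has solutions for finite $P$. The sequence $(-1)^{n+1}$ solves it whenever $2\notin P$.

Several classification theorems followed Tao's work. Klurman \cite{klurman} showed that a multiplicative $f:\NN\to\{-1,1\}$ with bounded partial sums is periodic. Klurman and Mangerel \cite{km} proved Chudakov's conjecture: a completely multiplicative function with finite range and bounded partial sums, vanishing at only finitely many primes, is a Dirichlet character. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{kmpt} classified the completely multiplicative $f:\NN\to\CC$ with bounded partial sums and $\sum_p(1-|f(p)|)/p<\infty$. In all of these results $f$ is multiplicative. They do not decide \eqref{problem} even when $P$ omits only $3$ and $5$, since the values $f(3^i5^j)$ are then unrelated to each other.

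Our first result answers the question for every $P$.

\begin{theorem}\label{primes}
There is an $f:\NN\to S^1$ satisfying \eqref{problem} if and only if either $P$ is the set of odd primes or
\[
\prod_{p\notin P}\left(1-\frac1p\right)<\frac12.
\]
\end{theorem}

For instance, a solution exists if the omitted primes are $3,5,13$, but not if they are $3,5,17$.

The obstruction is one of density, and it is not special to primes. If $f:\NN\to\CC$ is not identically zero, we call $m\in\NN$ a \textit{multiplier} of $f$ if there is $\alpha(m)\in S^1$ with $f(mn)=\alpha(m)f(n)$ for all $n$. Let $M(f)$ be the set of multipliers, and let $\ud$ denote upper logarithmic density.

\begin{theorem}\label{half}
If $f:\NN\to S^1$ has bounded partial sums, then $\ud(M(f))\leq 1/2$. Equality holds only when $f(n)=f(1)(-1)^{n+1}n^{it}$ for some real $t$.
\end{theorem}

When the range is finite, any positive density of multipliers forces periodicity.

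\begin{theorem}\label{finite}
Let $f:\NN\to\CC$ take finitely many values, and suppose that $\ud(M(f))>0$. If $\sum_{n\leq x}f(n)=cx+O(1)$ for some $c\in\CC$, then $f$ is periodic.
\end{theorem}

This contains Chudakov's conjecture, where every $m$ with $f(m)\neq0$ is a multiplier. The same method gives one more extension of Tao's theorem.

\begin{theorem}\label{linear}
Let $g_1,\dots,g_k:\NN\to S^1$ be distinct completely multiplicative functions, and let $c_1,\dots,c_k$ be non-zero complex numbers. Then $c_1g_1+\dots+c_kg_k$ has unbounded partial sums.
\end{theorem}

Thus a completely multiplicative $g:\NN\to S^1$ is determined by its summatory function up to $O(1)$. Also, suppose that $g$ has finite range and that $A\neq\emptyset,\NN$ is a union of its level sets. Then $|A\cap[1,x]|-cx$ is unbounded for every $c$, because $\ind_A-c$ is a linear combination of powers of $g$.

All four theorems come from Proposition \ref{main} below. As in \cite{tao,klurman,km}, we reduce to pretentious functions by Tao's two-point correlation theorem \cite{taoelliott}, and then study a mean square. In our setting this mean square has no Euler product, so we do not evaluate it. We only use that it is finite, which forces a suitable M\"obius transform of each component of $f$ to tend to zero. Mean squares are used in a related way for sets of multiples in \cite[Chapter 3]{hall}.

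\section{Proofs of the main results}
\subsection*{Notation}
The letter $p$ denotes a prime, $e(\theta)=e^{2\pi i\theta}$, and $\ast$, $\mu$, $\omega$ have their usual meanings. We put
\[
\EE_x\,u(n)=\frac1{\log x}\sum_{n\leq x}\frac{u(n)}n,\qquad \ud(A)=\limsup_{x\to\infty}\EE_x\,\ind_A(n).
\]
For a set of primes $T$, let $\gen T$ be the set of positive integers whose prime factors all lie in $T$. We call $T$ \textit{thin} if $\sum_{p\in T}1/p<\infty$. In that case $\sum_{s\in\gen T}2^{\omega(s)}/s<\infty$, and the integers coprime to $T$ have natural density $\delta_T=\prod_{p\in T}(1-1/p)>0$.

For multiplicative $u,v$ bounded by $1$ we use the distance of Granville and Soundararajan \cite{gs},
\[
\DD(u,v;x)^2=\sum_{p\leq x}\frac{1-\operatorname{Re}u(p)\overline{v(p)}}p,\qquad \DD(u,v)=\DD(u,v;\infty),
\]
which obeys the triangle inequality. We call $u$ \textit{pretentious} if $\DD(u,\chi(n)n^{it})<\infty$ for some real $t$ and some primitive character $\chi$. The constant function $1$ is the primitive character of conductor $1$.

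\subsection{Preliminaries}
Let $R$ be a thin set of primes and let $R^c$ be the set of the remaining primes. We say that $f=f_1+\dots+f_k$ is an \textit{admissible decomposition} over $R$ if each $f_j:\NN\to\CC$ is bounded and not identically zero, and
\begin{equation}\label{adm}
f_j(an)=g_j(a)f_j(n)\qquad(a\in\gen{R^c},\ n\in\NN).
\end{equation}
Here $g_1,\dots,g_k$ are distinct completely multiplicative functions, of modulus $1$ on $R^c$ and zero on $R$.

Distinct homomorphisms from a commutative monoid to $S^1$ are linearly independent. Hence, for each $j$, there are finitely many $a\in\gen{R^c}$ and scalars $\beta_a$ with $\sum_a\beta_ag_i(a)=\ind_{i=j}$ for all $i$. It follows that
\begin{equation}\label{project}
f_j(n)=\sum_a\beta_af(an).
\end{equation}
In particular, $f_j$ inherits every multiplier $m$ of $f$, with the same $\alpha(m)$, and $f_j$ has finite range if $f$ does.

The next statement adapts a standard reduction. We prove it in Appendix \ref{app}.

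\begin{proposition}\label{pret}
If $f$ has bounded partial sums and an admissible decomposition, then every $g_j$ is pretentious.
\end{proposition}

We need a logarithmic form of Elliott's dual Tur\'an--Kubilius inequality \cite[Chapter 4]{elliott}.

\begin{lemma}\label{tk}
Let $|u|\leq1$. Suppose that, along some sequence of $x\to\infty$, we have $\EE_x\,u(n)\to z$ and $\EE_x\,u(pn)\to z_p$ for each $p$. Then $\sum_p|z_p-z|^2/p\leq1$.
\end{lemma}
\begin{proof}
The functions $(p\ind_{p|n}-1)/\sqrt{p-1}$ are orthonormal for $\EE_x$ in the limit. Their inner products with $u$ tend to $(z_p-z)/\sqrt{p-1}$. Apply Bessel's inequality.
\end{proof}

The following lemma is a form of Ruzsa's description of group-valued multiplicative functions that have a level set of positive density \cite{ruzsa}.

\begin{lemma}\label{decomp}
If $f$ is bounded and $\ud(M(f))>0$, then $f$ has an admissible decomposition.
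\end{lemma}
\begin{proof}
The set $M(f)$ is a monoid, and $\alpha$ is a homomorphism on it. So $\alpha$ extends to the group $\Gamma\subset\mathbb{Q}_{>0}$ generated by $M(f)$. Since $S^1$ is divisible, it extends further to a homomorphism $g:\mathbb{Q}_{>0}\to S^1$. Let $\pi$ be the projection onto the countable group $K=\mathbb{Q}_{>0}/\Gamma$. If $\pi(n)=\pi(n')$, then $mn=m'n'$ for two multipliers $m,m'$. Hence $f(n)\overline{g(n)}$ depends only on $\pi(n)$.

By a diagonal argument, there is a sequence of $x\to\infty$ along which $\sigma(C)=\lim\EE_x\,\ind_{\pi(n)=C}$ exists for all $C\in K$, and $\sigma(1)>0$. We have $\sum_C\sigma(C)\leq1$, and Lemma \ref{tk} gives
\begin{equation}\label{sigma}
\sum_p\frac{|\sigma(\pi(p)^{-1}C)-\sigma(C)|^2}p\leq1\qquad(C\in K).
\end{equation}
Call a class $\gamma\in K$ popular if $\{p:\pi(p)=\gamma\}$ is not thin. By \eqref{sigma}, $\sigma$ is invariant under the group $K_0$ generated by the popular classes. Thus $|K_0|\leq1/\sigma(1)$.

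Let $R=\{p:\pi(p)\notin K_0\}$. The primes with $\sigma(\pi(p)^{-1})\leq\sigma(1)/2$ form a thin set, by \eqref{sigma} with $C=1$. The other primes of $R$ lie in finitely many classes, none of them popular. So $R$ is thin. Also $\pi(\gen{R^c})=K_0$, since the left side is a submonoid of the finite group $K_0$ that contains its generators.

For fixed $b\in\gen R$, the function $a\mapsto f(ab)\overline{g(a)}$ on $\gen{R^c}$ factors through $K_0$. Expanding it in the characters $\xi$ of $K_0$ gives
\[
f(ab)=\sum_\xi g(a)\xi(\pi(a))c_\xi(b),\qquad |c_\xi(b)|\leq\sup|f|.
\]
The terms for which $c_\xi$ is not identically zero form an admissible decomposition.
\end{proof}

Next we compute the Fourier coefficients of a single component. For multiplicative functions such formulae are classical, see \cite{dd}. We use Hal\'asz's theorem \cite[Chapter III.4]{ten}, in the following form. Let $w$ be completely multiplicative with $|w|\leq1$. If $\DD(w,n^{iu})=\infty$ for all real $u$, then $w$ has mean value $0$. If $\DD(w,1)<\infty$, then
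\[
\frac1x\sum_{n\leq x}w(n)=\prod_{p\leq x}\frac{1-1/p}{1-w(p)/p}+o(1).
\]

\begin{lemma}\label{fourier}
Let $T$ be thin, let $\chi$ be primitive of conductor $r\in\gen T$, and let $t$ be real. Let $G$ be completely multiplicative with $|G|\leq1$ and $\DD(G,\chi)<\infty$. Let $F$ be bounded, with $F(ms)=G(m)F(s)$ whenever $s\in\gen T$ and $m$ is coprime to $T$. Put $h=F\ast(\mu\chi)$ and
\[
A(d)=\sum_{s\in\gen T}\frac{h(ds)\overline{\chi(s)}}s\qquad(d\in\gen T),
\]
and let $A(d)=0$ if $d$ is not an integer.

Then there is a function $V$ such that $|V(x)|$ has a positive limit, $V(\lambda x)=\lambda^{it}V(x)+o(1)$ for each $\lambda>0$, and
\[
\frac1x\sum_{n\leq x}F(n)n^{it}e(an/q)=V(x)\,\frac{\overline{\chi(a)}A(q/r)}q+o(1)
\]
for each fixed $q\in\gen T$ and $a$ coprime to $q$.
\end{lemma}
\begin{proof}
The series for $A$ converges absolutely, since $h(n)\ll2^{\omega(n)}$. Let $w_0$ be the indicator of the integers coprime to $T$, let $w=G\overline\chi w_0$, and put
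\[
W(x)=\prod_{p\leq x,\ p\notin T}\frac{1-1/p}{1-w(p)/p}.
\]
As $\DD(w,1)<\infty$, the modulus $|W(x)|$ has a positive limit. Also $W(\lambda x)/W(x)\to1$, locally uniformly in $\lambda>0$.

If $\phi$ has period $qr$, then
\begin{equation}\label{compare}
\frac1x\sum_{m\leq x}w(m)\phi(m)=\frac{W(x)}x\sum_{m\leq x}w_0(m)\phi(m)+o(1).
\end{equation}
Indeed, only $m$ coprime to $qr$ contribute, so we may assume that $\phi$ is a Dirichlet character. By Hal\'asz's theorem, both sides are $\delta_TW(x)+o(1)$ if $\phi$ is principal, and $o(1)$ otherwise.

Define $F^*(ms)=\chi(m)F(s)$, so that $F^*=\chi\ast(h\ind_{\gen T})$. Apply \eqref{compare} at $x/s$ with $\phi(m)=\chi(m)e(asm/q)$, multiply by $F(s)/s$, and sum over $s\in\gen T$. By dominated convergence,
\begin{equation}\label{star}
\frac1x\sum_{n\leq x}F(n)e(an/q)=\frac{W(x)}x\sum_{n\leq x}F^*(n)e(an/q)+o(1).
\end{equation}

Let $\tau(\chi)\neq0$ be the Gauss sum. The mean value of $\chi(m)e(\theta m)$ is $\tau(\chi)\overline{\chi(r\theta)}/r$ if $r\theta$ is an integer, and $0$ otherwise. For $\theta=ad/q$ it can therefore be non-zero only if $r\mid q$ and $d=sq/r$ for an integer $s$. It then equals $\tau(\chi)\overline{\chi(as)}/r$. Multiplying by $h(d)/d$ and summing over $d\in\gen T$, we find that $F^*(n)e(an/q)$ has mean value $\tau(\chi)\overline{\chi(a)}A(q/r)/q$. Partial summation in \eqref{star} now gives the lemma, with $V(x)=\tau(\chi)W(x)x^{it}/(1+it)$.
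\end{proof}

\subsection{The structure of the components}

\begin{proposition}\label{main}
Let $f$ have bounded partial sums, and let $f=f_1+\dots+f_k$ be an admissible decomposition over $R$. Then for each $j$ there are a primitive character $\chi_j$, a real $t_j$, and a function $h_j$ supported on $\gen R$, such that
\[
g_j(p)=\chi_j(p)p^{it_j}\ \ (p\notin R),\qquad f_j(n)=n^{it_j}(\chi_j\ast h_j)(n),\qquad\lim_{n\to\infty}h_j(n)=0.
\]
\end{proposition}
\begin{proof}
By Proposition \ref{pret}, $\DD(g_j,\chi_j(n)n^{it_j})<\infty$ for some real $t_j$ and some primitive $\chi_j$, of conductor $r_j$ say. Put
\[
G_j(n)=g_j(n)n^{-it_j},\qquad F_j(n)=f_j(n)n^{-it_j},\qquad h_j=F_j\ast(\mu\chi_j).
\]
Then $F_j=\chi_j\ast h_j$, and \eqref{adm} gives
\begin{equation}\label{split}
h_j(ab)=(G_j\ast\mu\chi_j)(a)\,h_j(b)\qquad(a\in\gen{R^c},\ b\in\gen R).
\end{equation}

Choose a finite set $P_0\subset R^c$ with two properties. First, $T=R\cup P_0$ contains every prime dividing $r_1\cdots r_k$. Second, any two of $G_1,\dots,G_k,\chi_1,\dots,\chi_k$ that differ at a prime of $R^c$ already differ at a prime of $P_0$. Lemma \ref{fourier} applies to each $F_j$ with this $T$, and yields functions $A_j$ and $V_j$. Fix a sequence $x_\nu\to\infty$ along which each $V_j(x_\nu)$ tends to a limit $v_j$. These limits are non-zero.

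\textit{Step 1: a square-summability bound.} Fix $\lambda>0$ and a positive integer $a$ coprime to $T$. For $q\in\gen T$, the mean of $f(n)e(an/q)$ over $n\leq\lambda x_\nu$ tends to $B_{\lambda,a}(q)/q$, where
\[
B_{\lambda,a}(q)=\sum_j\lambda^{it_j}\overline{\chi_j(a)}\,v_jA_j(q/r_j).
\]
Let $S(n)=\sum_{m\leq n}f(m)$. As $S$ is bounded,
\[
\sum_{n\leq x}f(n)e(\theta n)=(1-e(\theta))\sum_{n\leq x}S(n)e(\theta n)+O(1).
\]
The fractions $a/q$ with $1<q\in\gen T$ are reduced, so they are distinct and non-zero modulo $1$. Moreover $|1-e(a/q)|\leq2\pi a/q$. Apply Bessel's inequality to $S$ with finitely many of these frequencies, and let $\nu\to\infty$. We obtain
\begin{equation}\label{bessel}
\sum_{1<q\in\gen T}|B_{\lambda,a}(q)|^2\leq(2\pi a)^2\sup_n|S(n)|^2.
\end{equation}

\textit{Step 2: inversion.} Fix one of the pairs $(\chi,t)$ that occur, and let $J=\{j:(\chi_j,t_j)=(\chi,t)\}$. Since $T$ is thin, every reduced residue class contains primes outside $T$. So distinct pairs give distinct homomorphisms $(\lambda,a)\mapsto\lambda^{it}\overline{\chi(a)}$. By their linear independence, a finite linear combination of the functions $B_{\lambda,a}$ isolates the terms with $j\in J$. Hence, by \eqref{bessel}, $A=\sum_{j\in J}v_jA_j$ is square-summable on $\gen T$.

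Put $h=\sum_{j\in J}v_jh_j$. For $d\in\gen T$, M\"obius inversion gives
\[
h(d)=\sum_{s\in\gen T}\frac{\mu(s)\overline{\chi(s)}}sA(ds),
\]
the double series involved being absolutely convergent. By Cauchy--Schwarz,
\begin{equation}\label{decay}
|h(d)|^2\leq\zeta(2)\sum_{n\in\gen T,\ n\geq d}|A(n)|^2\longrightarrow0\qquad(d\to\infty,\ d\in\gen T).
\end{equation}

\textit{Step 3: the primes outside $R$.} For $j\in J$, let $\rho_j$ be the product of the primes $p\in P_0$ with $G_j(p)\neq\chi(p)$. Let $\rho$ be the largest $\rho_j$, and suppose that $\rho>1$. Let $b\in\gen R$, and let $a$ run over the integers composed of primes dividing $\rho$. By \eqref{split},
\[
h(\rho ab)=\sum_{j\in J}\gamma_j(b)G_j(a),\qquad\gamma_j(b)=v_jh_j(b)\prod_{p\mid\rho}(G_j(p)-\chi(p)).
\]
The product vanishes unless $\rho_j=\rho$. The functions $G_j$ with $\rho_j=\rho$ are distinct on $P_0$, and they agree at the primes of $P_0$ not dividing $\rho$. So they are distinct homomorphisms in the variable $a$.

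As in \eqref{project}, each such term $\gamma_j(b)G_j(a)$ is a finite linear combination of dilates of $a\mapsto h(\rho ab)$. By \eqref{decay} it tends to zero as $a\to\infty$. Since $|G_j(a)|=1$, we get $h_j(b)=0$ for all $b\in\gen R$. Then $f_j$ vanishes identically, a contradiction.

Hence $\rho=1$. Every $G_j$ with $j\in J$ thus agrees with $\chi$ on $P_0$, and so on all of $R^c$. As the $g_j$ are distinct, $J$ has a single element $j$. By \eqref{split}, $h_j$ is supported on $\gen R$, and by \eqref{decay} it tends to zero.
\end{proof}

\subsection{Proof of Theorems \ref{primes} and \ref{half}}
We first find the multipliers of a component.

\begin{lemma}\label{mult}
Let $u=\chi\ast h$, where $\chi$ is a Dirichlet character, $h$ is not identically zero, and $h(n)\to0$. If $m$ is a multiplier of $u$, then $m$ is coprime to every element of the support of $h$, and $u(mn)=\chi(m)u(n)$ for all $n$.
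\end{lemma}
\begin{proof}
Let $\rho$ be the largest squarefree divisor of $m$ that divides some element of the support of $h$. Suppose that $\rho>1$, and consider
\[
v(n)=\sum_{l\mid\rho}\mu(l)\chi(l)u(\rho n/l)=\sum_{\substack{d\mid\rho n\\ \gcd(\rho n/d,\rho)=1}}h(d)\chi(\rho n/d).
\]
The first expression shows that $|v(m^\nu n)|=|v(n)|$ for all $\nu\geq0$.

Now take the second expression for $v(m^\nu n)$. Each $d$ in it contains the primes of $\rho$ to the same powers as $\rho m^\nu n$ does, so $d\geq\rho^{\nu+1}$. If $h(d)\neq0$, then no other prime of $m$ divides $d$, by the maximality of $\rho$. So the number of non-zero terms is at most the number of divisors of $n$. Letting $\nu\to\infty$ gives $v(n)=0$ for all $n$.

However, if $d_0$ is the least multiple of $\rho$ in the support of $h$, then $v(d_0/\rho)=h(d_0)\neq0$. Hence $\rho=1$, which is the first claim. It gives $u(mn)=\sum_{d\mid n}h(d)\chi(mn/d)=\chi(m)u(n)$.
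\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Suppose that $\ud(M(f))\geq1/2$, and apply Lemma \ref{decomp} and Proposition \ref{main}. By \eqref{project}, every $m\in M(f)$ is a multiplier of each $\chi_j\ast h_j$. Lemma \ref{mult} then gives
\[
\alpha(m)=\chi_j(m)m^{it_j}\qquad(m\in M(f),\ 1\leq j\leq k).
\]

We claim that $k=1$. Otherwise $(\chi_1,t_1)\neq(\chi_2,t_2)$. If $t_1\neq t_2$, then $m^{i(t_1-t_2)}$ takes finitely many values on $M(f)$, so $M(f)$ has only $O(\log x)$ elements up to $x$. If $t_1=t_2$, let $q>1$ be the product of the two conductors. Then $M(f)$ lies in the proper subgroup of $(\mathbb{Z}/q\mathbb{Z})^\times$ on which $\chi_1=\chi_2$, so $\ud(M(f))\leq\varphi(q)/(2q)<1/2$. Both cases are impossible.

Thus $F(n)=f(n)n^{-it}$ equals $\chi\ast h$, for a single primitive $\chi$ and a real $t$. If a prime $p$ divided the conductor, we would have $F(p^\nu)=h(p^\nu)\to0$, whereas $|F|=1$. So $F=1\ast h$.

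Let $U$ be the set of primes that divide some element of the support of $h$. It is thin. By Lemma \ref{mult}, all multipliers are coprime to $U$, and so $\delta_U\geq1/2$. We have $F(ms)=F(s)$ for $s\in\gen U$ and $m$ coprime to $U$. Hence
\[
\lim_{x\to\infty}\EE_x\,F(n)=\delta_U\sum_{s\in\gen U}\frac{F(s)}s.
\]
This limit is zero, because $\sum_nf(n)n^{-1-it}$ converges by partial summation. Therefore
\[
1=|F(1)|=\bigg|\sum_{1<s\in\gen U}\frac{F(s)}s\bigg|\leq\frac1{\delta_U}-1\leq1.
\]
Equality holds throughout, so $\delta_U=1/2$ and $F(s)=-F(1)$ for all $1<s\in\gen U$. In particular $|h(p)|=2$ for $p\in U$, and since $h(n)\to0$, the set $U$ is finite. The largest prime of $U$ then divides the reduced denominator of $\delta_U$, so $U=\{2\}$. Thus $f(n)=f(1)(-1)^{n+1}n^{it}$. The multipliers of this sequence are the odd integers, which have density $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
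Let $\delta=\prod_{p\notin P}(1-1/p)$. Suppose that $f$ satisfies \eqref{problem} and that $\delta\geq1/2$. The set $\gen P\subset M(f)$ has density $\delta$. By Theorem \ref{half}, $M(f)$ is the set of odd integers, so $2\notin P$. As $\delta\geq1/2$, no other prime is missing from $P$.

Conversely, under either condition of the theorem there is a squarefree $q$, composed of primes outside $P$, with $\varphi(q)\leq q/2$. The numbers $\varphi(q/d)$, for $d\mid q$, have sum $q$, and none exceeds $q/2$. So they are the side lengths of a closed, possibly degenerate, plane polygon. That is, there are $z_d\in S^1$ with
\[
\sum_{d\mid q}\varphi(q/d)z_d=0,
\]
and after a rotation $z_1=1$. The sequence $f(n)=z_{\gcd(n,q)}$ has period $q$ and sum zero over a period. For $p\in P$ it satisfies $f(p)=1$ and $f(pn)=f(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
\begin{proof}
We may assume that $f$ is not constant. Take the decomposition of $f$ given by Lemma \ref{decomp}. The constant $-c$ satisfies \eqref{adm} with $g=1$ on $R^c$. We add it to the component with this $g$ if there is one, append it otherwise, and discard any zero component. This gives an admissible decomposition $f-c=f_1+\dots+f_k$, to which Proposition \ref{main} applies. By \eqref{project}, each $f_j$ has finite range. It suffices to show that each $f_j$ is periodic.

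Choose $n$ with $f_j(n)\neq0$. For $p\notin R$ we have $f_j(p^\nu n)=(\chi_j(p)p^{it_j})^\nu f_j(n)$, so $p^{it_j}$ is a root of unity. The logarithms of two distinct primes have irrational ratio, so $t_j=0$ and $f_j=\chi_j\ast h_j$.

The set $E=\{\chi_j(m)f_j(n):m,n\in\NN\}$ is finite. Choose $\epsilon>0$ smaller than the distance between any two distinct points of $E$. Since $h_j(n)\to0$, there is $D\in\NN$ such that $|h_j(d)|<\epsilon$ whenever $d\nmid D$.

Suppose that $h_j(d)\neq0$ for some $d\nmid D$. Take the least such $d$ and put $d_0=\gcd(d,D)$. Every proper divisor of $d$ in the support of $h_j$ divides $d_0$, and so
\[
h_j(d)=f_j(d)-\chi_j(d/d_0)f_j(d_0).
\]
The right side is a difference of two points of $E$, contradicting $0<|h_j(d)|<\epsilon$. Hence $h_j$ has finite support, and $\chi_j\ast h_j$ is periodic.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
\begin{proof}
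The sum $f=\sum_jc_jg_j$ is an admissible decomposition over $R=\emptyset$. If $f$ had bounded partial sums, Proposition \ref{main} would give $g_j(n)=\chi_j(n)n^{it_j}$ for all $n$. Since $g_j$ never vanishes, $\chi_j=1$, and the $t_j$ are distinct. But then
\[
\frac1x\sum_{n\leq x}f(n)=\sum_j\frac{c_jx^{it_j}}{1+it_j}+o(1).
\]
A non-zero trigonometric polynomial in $\log x$ does not tend to zero, so this is a contradiction.
\end{proof}

\appendix
\section{}\label{app}
\subsection{Proof of Proposition \ref{pret}}
For a multiplicative $g$ with $|g|\leq1$, let $\mathcal D(g;x,L)$ be the minimum of $\DD(g,\chi(n)n^{it};x)^2$ over characters $\chi$ of modulus at most $L$ and $|t|\leq Lx$. We use two known facts.

\smallskip
(i) (Tao \cite[Theorem 1.3]{taoelliott}.) Let $a_1,a_2\in\NN$ and $b_1,b_2\in\mathbb{Z}$ with $a_1b_2\neq a_2b_1$, and let $\epsilon>0$. Suppose that $L$ is large in terms of these parameters, that $x\geq L$, and that $\mathcal D(g;x,L)\geq L$. Then $|\EE_x\,g(a_1n+b_1)g'(a_2n+b_2)|\leq\epsilon$ for every multiplicative $g'$ with $|g'|\leq1$.

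\smallskip
(ii) (See \cite[Section 2]{km} and \cite[Section 2]{kmpt}.) If, for some $L$, we have $\mathcal D(g;x,L)<L$ for all large $x$, then $g$ is pretentious.

\smallskip
We recall why (ii) holds. Let $(\chi_x,t_x)$ attain the minimum. At a bounded cost we may take $\chi_x$ primitive. For $x\leq y\leq x^2$, the triangle inequality shows that the $L$-function of $\chi_x\overline{\chi_y}$ has size $\gg\log x$ at $1+1/\log x+i(t_y-t_x)$. For large $x$, the Vinogradov--Korobov bound then forces $\chi_x=\chi_y$ and $|t_y-t_x|\ll1/\log x$. So $\chi_x$ is eventually a fixed $\chi$, and $t_x=t+O(1/\log x)$ for some $t$. Thus $\DD(g,\chi(n)n^{it};x)\ll1$.

\begin{proof}[Proof of Proposition \ref{pret}]
Suppose that $g_1$, say, is not pretentious, and let $J=\{j:\DD(g_j,g_1)<\infty\}$. Note that $1\in J$, as $R$ is thin. By (ii) there are $x_\nu\geq\nu$ with $\mathcal D(g_1;x_\nu,\nu)\geq\nu$. All limits below are taken along this sequence. By the triangle inequality and (i),
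\begin{equation}\label{zero}
\EE_x\,\overline{g_j(a_1n+b_1)}\,g_i(a_2n+b_2)\to0\qquad(j\in J,\ 1\leq i\leq k,\ a_1b_2\neq a_2b_1).
\end{equation}

We extend arithmetic functions by zero outside $\NN$. Then
\[
f(n)=\sum_{b\in\gen R}\sum_{i=1}^kf_i(b)g_i(n/b),
\]
and for each $n$ only one $b$ contributes. Choose $b_0\in\gen R$ with $f_1(b_0)\neq0$, and put
\[
u(n)=\sum_{j\in J}f_j(b_0)g_j(n/b_0).
\]

For each integer $l\neq0$ we claim that
\begin{equation}\label{off}
\EE_x\,f(n+l)\overline{u(n)}\to0,\qquad\EE_x\,u(n+l)\overline{u(n)}\to0.
\end{equation}
For fixed $b$, the conditions $b_0\mid n$ and $b\mid n+l$ are either incompatible or define an arithmetic progression. On that progression, $n/b_0$ and $(n+l)/b$ are non-proportional linear forms. So the contribution of $b$ tends to zero by \eqref{zero}. The terms with $b>Y$ contribute in total $O(\sum_{b\in\gen R,\,b>Y}1/b)$ in the limit, and this tends to zero as $Y\to\infty$. This proves \eqref{off}.

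If $i\notin J$ and $j\in J$, then $w=g_i\overline{g_j}$ satisfies $\sum_p|w(p)-1|^2/p=\infty$. Lemma \ref{tk}, with $z_p=w(p)z$, shows that every limit point $z$ of $\EE_x\,w(n)$ is zero. Since $u$ is supported on $b_0\gen{R^c}$, we deduce that
\begin{equation}\label{diag}
\EE_x\,f(n)\overline{u(n)}=\EE_x\,|u(n)|^2+o(1).
\end{equation}

As in \eqref{project}, $g_1$ is a finite linear combination of dilates of $u$. We have $\EE_x|g_1(n)|^2\to\delta_R>0$ and $\EE_x|u(an)|^2\leq a\,\EE_x|u(n)|^2+o(1)$. So, passing to a subsequence, $\EE_x|u(n)|^2\to\kappa>0$.

Fix $H\in\NN$, and put $f_H(n)=\sum_{l=1}^Hf(n+l)$ and $u_H(n)=\sum_{l=1}^Hu(n+l)$. Logarithmic averages are asymptotically invariant under shifts, so \eqref{off} and \eqref{diag} give
\[
\EE_x\,f_H(n)\overline{u_H(n)}\to H\kappa,\qquad\EE_x\,|u_H(n)|^2\to H\kappa.
\]
If the partial sums of $f$ are bounded by $C$, then $|f_H|\leq2C$. By Cauchy--Schwarz, $H\kappa\leq2C\sqrt{H\kappa}$, which is false for large $H$.
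\end{proof}

\end{document}
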